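\documentclass[a4paper,11pt,reqno]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[margin=1in]{geometry}
\allowdisplaybreaks
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\R}{\mathbb R}
\newcommand{\T}{\mathbb T}
\newcommand{\hd}{\mathcal H^d}
\newcommand{\F}{\mathcal F}
\newcommand{\W}{\mathcal W}
\newcommand{\D}{\mathcal D}
\newcommand{\Q}{\mathcal Q}
\newcommand{\B}{\mathcal B}
\newcommand{\Tl}{\mathcal T}
\newcommand{\U}{\mathcal U}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\dv}{div}

\title[Evolution of strained films with adatoms]{Evolution of strained epitaxial films with adatoms: global weak solutions and sharp weak--strong uniqueness}
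\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We study the Fried--Gurtin system for a linearly elastic epitaxial film carrying adatoms, in any dimension and without curvature regularization. We construct global varifold solutions for arbitrary data of finite energy. The main result is a stability and weak--strong uniqueness principle. It holds as long as the adatom density of the classical solution stays below the value at which the surface energy departs from its relaxation, and it fails once this value is exceeded. We also prove convergence, with a rate, to surface diffusion with elasticity when the adatom density and the kinetic coefficient vanish.
\end{abstract}

\maketitle

\section{Introduction}

A crystalline film grown on a substrate with a different lattice spacing is under strain. It can release part of this strain by changing shape, at the price of creating more surface. Ripples, islands and cracks originate from this competition. The change of shape is carried out by \emph{adatoms}, atoms that diffuse along the surface and can attach to the lattice or detach from it. Fried and Gurtin \cite{FG} derived a continuum model in which their density is an unknown, together with the profile of the film and the elastic displacement.

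Much is known about the equilibrium problem. Without adatoms, it was studied in \cite{BC,FFLM07} in the plane and in \cite{CrFr} in higher dimension. Adatoms were included by Caroccia, Cristoferi and Dietrich \cite{CCD}, who neglected elasticity. Cristoferi and Fissore \cite{CF} then computed the relaxed energy of a planar strained film whose profile is a graph (see also \cite{Fis}). These works single out a critical density $s_0$: above it, the surface lowers its energy by \emph{wriggling}, which dilutes the adatoms. Their declared aim is the dynamics, and one of their motivations is the expectation that adatoms can replace the curvature regularization of the evolution equations.

The evolution is far less understood. The Fried--Gurtin system was investigated by formal and numerical methods in \cite{Bur,RV}. Short time existence for a related system, with no elasticity and no attachment, is proved in \cite{ABG}. If adatoms are neglected, one is led to surface diffusion with elasticity. This was solved for short times with a curvature regularization in \cite{FFLM12,FFLM15}. Fusco, Julin and Morini \cite{FJM18,FJM20} removed the regularization for regular data, for short times or near strictly stable equilibria. Global smooth graph solutions do not exist in general, even with no elasticity \cite{EM}.

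One thus needs solutions that survive singularities, and a guarantee that they agree with the classical solution while the latter exists. For interfaces, such weak--strong uniqueness principles have been obtained by the relative energy method \cite{JS,FH,FHLS,HL}. Kroemer and Laux \cite{KL} treated surface diffusion, in the plane and around stationary solutions. To our knowledge, no such result allows for an elastic bulk. The difficulty is that the elastic force is the trace of the squared strain on a surface of which only the area is controlled, and which bounds a domain where Korn's inequality has no uniform constant.

In this paper we overcome this difficulty, and we develop such a theory for the Fried--Gurtin system with elasticity. It turns out that the number $s_0$ of the static theory is exactly the threshold for weak--strong uniqueness.

\subsection{The model}

Let $d\ge1$ and $n=d+1$; the physical case is $d=2$. We work with periodic films. Set $\T=\R^d/\mathbb Z^d$, and write points as $X=(x,y)\in\T\times\R$. The substrate has thickness $D\ge0$, and $D=0$ corresponds to a rigid substrate. For a smooth $h:\T\to(0,\infty)$, let $\Gamma=\Gamma_h$ be its graph, and let
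\[
\Omega_h=\{-D<y<h(x)\},\qquad \Omega_h^+=\{0<y<h(x)\}.
\]
We set $J=\sqrt{1+|\nabla h|^2}$, $\nu=(-\nabla h,1)/J$, $H=-\dv(\nabla h/J)$ and $V=\partial_th/J$. Integrals over $\Gamma$ are taken with respect to $\hd$.

Let $W(A)=\frac12\mathbb CA:A$ be positive definite on symmetric matrices, and let $E(v)$ be the symmetric gradient of $v$. The mismatch $E_0(y)$ is a constant symmetric matrix for $y>0$, and is zero for $y<0$. The elastic energy is
\[
\W(h)=\min_{v\in\mathcal V_h}\int_{\Omega_h}W\big(E(v)-E_0(y)\big)\,dX,\qquad
\mathcal V_h=\{v\in H^1(\Omega_h;\R^n): v=0\text{ on }\{y=-D\}\}.
\]
We denote the minimizer by $v_h$, and the value of $W(E(v_h)-E_0)$ at $(x,h(x))$ by $w_h(x)$.

The surface energy density $\psi:[0,\infty)\to(0,\infty)$ is continuous, smooth on $(0,\infty)$, and normalized by $\psi(0)=1$. We assume that $\inf\psi''>0$ and that $\psi''$ has a finite limit at infinity. Examples are $1+s^2/2$ and $1+s\log s+s^2/2$. As an unknown we use the chemical potential $\lambda$. The surface tension and the adatom density are
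\[
\gamma(\lambda)=\min_{s\ge0}\big(\psi(s)-\lambda s\big),\qquad u=U(\lambda)=-\gamma'(\lambda)\ge0 .
\]
Thus $\lambda=\psi'(u)$ and $\gamma=\psi(u)-u\psi'(u)$ wherever $u>0$. The surface tension vanishes for exactly one density $s_0$. This is the critical density of \cite{CCD,CF}: the convex sub-additive envelope of $\psi$ equals $\psi$ on $[0,s_0]$, and equals $\theta s$ for $s\geq s_0$, where $\theta=\psi'(s_0)$. The energy is
\[
\F(h,\lambda)=\W(h)+\int_{\Gamma}\psi(u).
\]
Given a kinetic coefficient $b>0$, the Fried--Gurtin system reads
\begin{equation}\label{FG}
D_tu+(1+uH)V=\Delta_\Gamma\lambda,\qquad bV+\gamma H+w_h=\lambda,
\end{equation}
where $D_t$ is the normal time derivative. The first equation is the balance of mass, and the second is the balance of forces. Along smooth solutions $\frac{d}{dt}\F=-\Q$, where
\[
\Q=\int_\Gamma\big(bV^2+|G|^2\big),\qquad G=\nabla_\Gamma\lambda .
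\]

To describe dilute adatoms we also consider $\psi_\eps(s)=1-\eps+\eps\psi(s/\eps)$ for $0<\eps\le1$. This satisfies the same assumptions, with $U_\eps=\eps U$ and $\gamma_\eps=1-\eps+\eps\gamma$. We allow the limiting case $\eps=b=0$, in which $u=0$, $\gamma=\psi=1$, and \eqref{FG} becomes surface diffusion with elasticity:
\begin{equation}\label{SD}
V=\Delta_\Gamma\lambda,\qquad \lambda=H+w_h .
\end{equation}
Throughout, either $\eps,b>0$ or $\eps=b=0$, and we omit the index $\eps$.

\subsection{The main results}

As in the static theory, we reach singular objects as limits of regular ones. An \emph{approximating sequence} is a sequence of smooth evolving graphs that satisfy the weak form of \eqref{FG} and the energy inequality up to vanishing errors. A \emph{weak solution} is the limit of such a sequence, and it solves \eqref{FG} in the sense of varifolds. The precise definitions are in Section \ref{sec:setting}.

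\begin{theorem}\label{thm:exist}
Let $(h^0_k,\lambda^0_k)_k$ be smooth configurations with bounded energy and bounded volume. Then there is an approximating sequence, defined for all $t\ge0$, with these initial data. Every approximating sequence has a subsequence converging to a weak solution, which satisfies \eqref{weakM}, \eqref{weakF} and \eqref{weakE}.
\end{theorem}

In particular, the limiting initial datum may have jumps, vertical cuts and concentrations of adatoms.

A \emph{classical solution} is a smooth solution $(\bar h,\bar\lambda)$ on $[0,T]\times\T$ with $\bar h>0$ and, if adatoms are present, $\bar u>0$. Bars denote the quantities associated with it. They are functions of $(t,x)$, extended so as to be constant in $y$. With $\Theta(s)=\sqrt{1+s^2}-1$, the squared distance of $(h,\lambda)$ from it is $\D=\B+\Tl+\U$, where
\begin{equation}\label{dist}
\B=\int_\T\Theta(h-\bar h)\,dx,\qquad \Tl=\int_{\Gamma_h}|\nu-\bar\nu|^2,\qquad \U=\frac1\eps\int_{\Gamma_h}(u-\bar u)^2 ,
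\end{equation}
and $\U=0$ if $\eps=0$. For an approximating sequence we put $\D_0=\limsup_k\D_k(0)$. Smallness of $\D$ gives no bound on slopes or heights, and it is compatible with small cracks and with thin needles reaching the substrate.

\begin{theorem}\label{thm:stab}
Let $\eps=1$ and $b>0$. Let $(\bar h,\bar\lambda)$ be a classical solution of \eqref{FG} on $[0,T]$ with $\max\bar u<s_0$. Then there are $\delta,C>0$ such that every approximating sequence with $\D_0\le\delta$ satisfies
\[
\limsup_{k\to\infty}\Big[\sup_{t\le T}\D_k(t)+\int_0^T\!\!\int_{\Gamma_k}\big(b|V_k-\bar V|^2+|G_k-\bar G|^2\big)\,dt\Big]\le C\D_0 .
\]
If $\D_0=0$, the corresponding weak solutions coincide with the classical one on $[0,T)$.
\end{theorem}

\begin{theorem}\label{thm:sharp}
Let $\eps=1$ and $b>0$. Let $(\bar h,\bar\lambda)$ be a classical solution of \eqref{FG} on $[0,T]$ with $\max\bar u>s_0$. Then there is an approximating sequence with $\D_0=0$ that converges to a weak solution different from the classical one on $[0,T)$.
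\end{theorem}

\begin{remark}
Strain alone can drive a film across the threshold. For a flat film, $w_h$ is a constant $w^\flat$ independent of $h$, and \eqref{FG} reduces to $bu'=-bh'=w^\flat-\psi'(u)$. If $w^\flat>\theta$ and the film is thick enough, a subcritical flat solution crosses $s_0$ in finite time. It is the only weak solution with its initial datum before that time, and it is not the only one afterwards.
\end{remark}

The next result justifies the use of adatoms as a regularization of \eqref{SD}.

\begin{theorem}\label{thm:limit}
Let $(\bar h,\bar\lambda)$ be a classical solution of \eqref{SD} on $[0,T]$, and set $\bar u=0$. Then there are $\delta,C>0$, independent of $\eps$ and $b$, with the following property. If $0\le\eps\le b\le\delta$, every approximating sequence for the parameters $(\eps,b)$ with $\D_0\le\delta$ satisfies
\[
\limsup_{k\to\infty}\Big[\sup_{t\le T}\D_k(t)+\int_0^T\!\!\int_{\Gamma_k}|G_k-\bar G|^2\,dt\Big]\le C(\D_0+b).
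\]
\end{theorem}

For $\eps=b=0$ this is a weak--strong uniqueness principle for surface diffusion with elasticity. Finally, in the planar setting of \cite{CF}, we show that at all times, including after singularities, there is no wriggling in the subcritical region.

\begin{theorem}\label{thm:osc}
Let $d=1$, $\eps=1$ and $b>0$. Let $(h_k,\lambda_k)_k$ converge to a weak solution with profile $h$ and adatom measure $\mu$. Let $\nabla h$ be the approximate gradient of $h$, and let $u(t,x)$ be the density at $(x,h(t,x))$ of $\mu(t)$ with respect to $\mathcal H^1\llcorner\partial^*\Omega_{h(t)}$. Then $\nabla h_k\to\nabla h$ and $u_k\to u$ locally in measure on the set $\{(t,x):h>0,\ u<s_0\}$.
\end{theorem}

\begin{remark}
After singularities we do not claim uniqueness. There the elastic force is only a measure, which we do not identify with a trace of the limiting strain. Classical solutions are taken as given; for \eqref{SD} with $d\le2$ they are constructed in \cite{FJM18,FJM20}.
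\end{remark}

\section{Strategy of the proof}

For existence we use a Galerkin scheme in which the graph is transported by a smooth vertical vector field of the ambient space. The profile then stays smooth and positive for all times, whatever the sign of $\gamma$.

For stability we follow the relative energy method of \cite{FH,FHLS,KL}. The surface part of our relative energy is
\[
\int_\Gamma\big(\psi(u)-\psi(\bar u)-\psi'(\bar u)(u-\bar u)\big)+\frac12\int_\Gamma\bar\gamma\,|\nu-\bar\nu|^2 ,
\]
which is coercive precisely when $\bar u<s_0$. Since the surfaces are graphs, all integrations by parts can be done in the variable $x$, and the curvature of the weak solution never appears.

The core of the paper is the treatment of the elastic energy. We have to expand both $\W(h)$ and its first variation around $\bar h$, with errors bounded by $\B+\Tl$. For $\W(h)$ itself the coefficient of $\Tl$ must be small. Two ideas are used.

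First, under vertical variations we transport the displacement as a one-form. Then only $E(v)$ and the vertical component $v_n$ appear, and on a subgraph $v_n$ is controlled by $E(v)$. This reduces both expansions to estimating $\int_{\Omega_h}\Sigma:E(z)$, where $\Sigma$ is a stress that is equilibrated in $\Omega_{\bar h}$.

Second, we represent $\Sigma$ by a stress function of Airy type. We cut this function into dyadic layers around $\Gamma_{\bar h}$, and we translate each piece vertically so that it follows $h$ at its own scale. Every piece is still equilibrated, and so it only interacts with the part of $\Gamma_h$ that crosses it. This interaction is estimated by the Korn inequality of \cite{CCS}. The layer of scale $r$ contributes $(r\Tl)^{1/2}$, which is summable.

The resulting coercivity holds only for small $\Tl$. This is natural, since a deep cut changes $h$ on a null set and may lower the energy. For this reason we impose the energy inequality on the regular evolutions, which are continuous in time and cannot jump over an energy barrier.

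\section{Preliminaries}

\subsection{Graphs}

We write $\nu=(\nu',\nu_n)$ and $P=I-\nu\otimes\nu$. Vectors of $\R^d$ are identified with horizontal vectors of $\R^n$. On $\Gamma$ we have $dx=\nu_n\,d\hd$. For a function $m(x)$ and a horizontal vector $a$,
\begin{equation}\label{grad}
\nabla m\cdot a\,dx=\nabla_\Gamma m\cdot\big(\nu_na-(\nu\cdot a)e_n\big)\,d\hd,\qquad |\nabla m|\le J|\nabla_\Gamma m| .
\end{equation}
The function $\Theta$ is convex and comparable to $\min\{s^2,|s|\}$. Set $f=h-\bar h$. The quantity $\frac12J|\nu-\bar\nu|^2$ is the first order Taylor remainder of $p\mapsto\sqrt{1+|p|^2}$ at $\nabla\bar h$, evaluated at $\nabla h$. Hence, with constants depending on $\|\nabla\bar h\|_\infty$,
\begin{equation}\label{tilt}
C^{-1}\Theta(|\nabla f|)\le J|\nu-\bar\nu|^2\le C\Theta(|\nabla f|),\qquad J\le C+C\Theta(|\nabla f|).
\end{equation}

\subsection{Elasticity}

By elliptic regularity, $v_h$ is smooth up to the boundary on each side of $\{y=0\}$, and it depends smoothly on parameters. (The jump of $E_0$ is removed by subtracting a piecewise affine function of $y$.) Moreover, $\frac d{dt}\W(h)=\int_\T w_h\,\partial_th\,dx$; see for instance \cite{FJM20}.

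Let $\zeta(X)$ be smooth and supported in $\{1/R\le y\le R\}$. A direct computation gives
\begin{equation}\label{lie}
\zeta\partial_yE(z)=E(\zeta\partial_yz+z_n\nabla\zeta)-R_\zeta z,\qquad
R_\zeta z=\nabla\zeta\otimes E(z)e_n+E(z)e_n\otimes\nabla\zeta+z_n\nabla^2\zeta .
\end{equation}
For $z\in\mathcal V_h$ we have $z_n(x,y)=\int_{-D}^yE(z)_{nn}(x,s)\,ds$. Therefore, with $C_R$ independent of $h$,
\begin{equation}\label{Rz}
\|R_\zeta z\|_{L^2(\Omega_h)}\le C_R\|\zeta\|_{C^2}\|E(z)\|_{L^2(\Omega_h\cap\{y<R\})}.
\end{equation}
Put $e=E(v_h)-E_0$ and $\sigma=\mathbb Ce$. Since $\int_{\Omega_h}\sigma:E(z)=0$ for all $z\in\mathcal V_h$, identity \eqref{lie} yields
\begin{equation}\label{eshelby}
\int_\T w_h\,\zeta(x,h)\,dx=\int_{\Omega_h}\partial_y\big(\zeta W(e)\big)=\int_{\Omega_h}\big(\partial_y\zeta\,W(e)-\sigma:R_\zeta v_h\big).
\end{equation}

We will use the following result of Cagnetti, Chambolle and Scardia \cite{CCS}.

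\begin{theorem}\label{thm:CCS}
Let $Q\subset\R^n$ be a bounded Lipschitz domain. There is $C$, invariant under translations and dilations of $Q$, with the following property. For every $z\in GSBD^2(Q)$, with jump set $J_z$, there are $\omega\subset Q$ and $z^*\in H^1(Q;\R^n)$ such that $z^*=z$ in $Q\setminus\omega$ and
\[
|\omega|\le C\hd(J_z)^{1+1/d},\qquad \|E(z^*)\|_{L^2(Q)}\le C\|E(z)\|_{L^2(Q)} .
\]
\end{theorem}

\subsection{On the surface energy}

The function $U$ is Lipschitz and nondecreasing, and $\gamma$ is concave and of class $C^{1,1}$. We have $\psi(u)=\gamma+\lambda u$. We also have $\gamma=g(u)$, where $g(s)=\psi(s)-s\psi'(s)$ and $g(0)=1$. The function $g$ is continuous and strictly decreasing, and $g(s)/s^2$ has a finite limit at infinity. Uniformly in $\eps\in(0,1]$,
\begin{equation}\label{psi}
\psi_\eps(u)\ge C^{-1}(1+u^2/\eps),\qquad |\psi_\eps(u)-1|+|\gamma_\eps-1|+u\le C(\eps+u^2/\eps).
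\end{equation}

\section{Setting}\label{sec:setting}

\begin{definition}
A \emph{regular configuration} is a pair $(h,\lambda)$ of smooth functions on $\T$ with $h>0$. A \emph{regular evolution} is a family $(h(t),\lambda(t))_{t\ge0}$ of regular configurations which is continuous with values in $C^j(\T)$, and such that $t\mapsto h(t)$ is piecewise $C^1$ with values in $C^j(\T)$, for every $j$.
\end{definition}

We use two classes of smooth test functions of $(t,X)$, with $y\geq0$. The class $\mathcal X$ consists of those that do not depend on $y$ for large $y$. The class $\mathcal Z$ consists of those that vanish for $y$ outside a compact subset of $(0,\infty)$. For a regular evolution, $\varphi\in\mathcal X$ and $\zeta\in\mathcal Z$, the residuals of the two equations in \eqref{FG} are
\begin{align*}
\mathsf M[\varphi](\tau)&=\Big[\int_{\Omega_h^+}\varphi+\int_\Gamma u\varphi\Big]_0^\tau-\int_0^\tau\Big(\int_{\Omega^+_h}\partial_t\varphi+\int_\Gamma\big(u\partial_t\varphi+(uV\nu-G)\cdot\nabla\varphi\big)\Big)dt,\\
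\mathsf F[\zeta](t)&=\int_\Gamma\Big(\gamma\dv_\Gamma(\zeta e_n)-uG_n\zeta+(bV+w_h-\lambda)\nu_n\zeta\Big),
\end{align*}
where $\dv_\Gamma(\zeta e_n)=(e_n-\nu_n\nu)\cdot\nabla\zeta$. Since $\nabla_\Gamma\gamma=-uG$, a smooth evolution solves \eqref{FG} if and only if all residuals vanish.

\begin{definition}\label{def:approx}
A sequence $(h_k,\lambda_k)_k$ of regular evolutions, with bounded initial energy and volume, is an \emph{approximating sequence} if, for every $T>0$:
\begin{itemize}
\item[(i)] $\mathsf M_k[\varphi]\to0$ uniformly on $[0,T]$, for all $\varphi\in\mathcal X$;
\item[(ii)] $\mathsf F_k[\zeta]\to0$ in $L^2(0,T)$, for all $\zeta\in\mathcal Z$;
\item[(iii)] $\F_k(\tau)+\int_0^\tau\Q_k\,dt\le\F_k(0)+o(1)$, uniformly for $\tau\in[0,T]$.
\end{itemize}
\end{definition}

We describe limits by generalized Young measures, as in \cite{DM}. Let $\mathbf z=(u,\sqrt b\,V,G)$. Let $\mathcal E$ be the space of continuous functions $\Phi(t,X,\nu,\mathbf z)$, compactly supported in $t\in[0,\infty)$, such that $\Phi/(1+|\mathbf z|^2)$ extends continuously to $y=\infty$ and to the sphere $|\mathbf z|=\infty$. A positive linear functional on $\mathcal E$ is an oriented varifold that also records the distribution of $\mathbf z$.

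\begin{definition}
We say that $(h,\mu,\Lambda,\mathfrak f)$ is a \emph{weak solution} if there is an approximating sequence such that:
\begin{itemize}
\item $h_k\to h$ in $L^1(\T)$ and $u_k\hd\llcorner\Gamma_k\stackrel*\rightharpoonup\mu$ on $\T\times[0,\infty]$, both locally uniformly in time;
\item $\int_0^\infty\int_{\Gamma_k}\Phi(t,X,\nu_k,\mathbf z_k)\,dt\to\Lambda[\Phi]$ for all $\Phi\in\mathcal E$;
\item $(w_{h_k}-\lambda_k)(\nu_k)_n\,\hd\llcorner\Gamma_k\,dt\stackrel*\rightharpoonup\mathfrak f$ locally on $[0,\infty)\times\T\times(0,\infty)$.
\end{itemize}
\end{definition}

Passing to the limit in Definition \ref{def:approx}, we obtain, for all $\varphi\in\mathcal X$ and $\zeta\in\mathcal Z$ with compact support in time, and for all $\tau>0$,
\begin{gather}
\int_0^\infty\!\Big(\int_{\Omega_h^+}\partial_t\varphi+\int\partial_t\varphi\,d\mu\Big)dt+\Lambda\big[(uV\nu-G)\cdot\nabla\varphi\big]=-\int_{\Omega^+_{h(0)}}\varphi(0)-\int\varphi(0)\,d\mu(0),\label{weakM}\\
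\Lambda\big[\gamma\dv_\Gamma(\zeta e_n)-uG_n\zeta+bV\nu_n\zeta\big]+\int\zeta\,d\mathfrak f=0,\label{weakF}\\
\limsup_{k\to\infty}\F_k(\tau)+\Lambda\big[1_{\{t<\tau\}}(bV^2+|G|^2)\big]\le\limsup_{k\to\infty}\F_k(0).\label{weakE}
\end{gather}
The first term in \eqref{weakE} bounds the relaxed energy of the configuration at time $\tau$.

\section{Technical results}

We start with two lemmas on the surface terms. We denote by $\langle m\rangle$ the mean of $m$ over $\T$.

\begin{lemma}\label{lem:apriori}
Assume that $\F\le L$ and $b\le L$ at a given time. Let $\zeta$ be supported in $\{1/R\le y\le R\}$. There is $C=C(L,R)$, independent of $\eps$ and $b$, such that
\[
\Big|\mathsf F[\zeta]+\int_\T\lambda\,\zeta(x,h)\,dx\Big|\le C\|\zeta\|_{C^2}(1+\Q^{1/2}).
\]
If $\zeta\ge0$, we also have
\[
\int_\T(|\lambda|+w_h)\zeta(x,h)\,dx\le|\mathsf F[\zeta]|+C\|\zeta\|_{C^2}(1+\Q^{1/2}).
\]
\end{lemma}

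\begin{proof}
By \eqref{Rz} and \eqref{eshelby}, $|\int w_h\zeta(x,h)\,dx|\le C\|\zeta\|_{C^2}$. Then the first estimate follows from \eqref{psi} and the Cauchy--Schwarz inequality. By Poincar\'e's inequality and \eqref{grad}, $\int_\T|\lambda-\langle\lambda\rangle|\,dx\le C\int_\Gamma|G|\le C\Q^{1/2}$. Hence, for $\zeta\geq 0$,
\[
\int_\T|\lambda|\zeta(x,h)\,dx\le\Big|\int_\T\lambda\zeta(x,h)\,dx\Big|+C\|\zeta\|_\infty\Q^{1/2},
\]
and the second estimate follows from the first.
\end{proof}

In the rest of this section $\bar h$ is a fixed smooth positive function, $h$ is any smooth positive function, $f=h-\bar h$, and $\B,\Tl$ are as in \eqref{dist}. Constants never depend on $h$.

\begin{lemma}\label{lem:poinc}
\begin{itemize}
\item[(i)] For every $\delta>0$ there are finitely many trigonometric polynomials $\phi_j$ such that $\B\le\delta\Tl+C\sum_j(\int_\T f\phi_j\,dx)^2$.
\item[(ii)] For every smooth $m$ and every measurable $S\subset\T$,
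\[
\int_S|m-\langle m\rangle|\,dx\le C\|\nabla_\Gamma m\|_{L^2(\Gamma)}\big(|S|+\Tl\big)^{1/2}.
\]
\end{itemize}
\end{lemma}

\begin{proof}
(i) Let $F$ be a Fej\'er kernel. We have $\Theta(f)\le2\Theta(f-f*F)+(f*F)^2$. By Jensen's inequality and \eqref{tilt}, $\int\Theta(f-f*F)\,dx\le C\Tl\int|x|F(x)\,dx$, and the last integral is small if the degree of $F$ is large. Finally, $\|f*F\|_{L^2}^2$ is bounded by the sum of the squares of finitely many Fourier coefficients of $f$.

(ii) Write $\nabla m=g_1+g_2$, where $g_1=\nabla m\,1_{\{|\nabla f|\le1\}}$. By \eqref{grad} and \eqref{tilt},
\[
\|g_1\|_{L^2(\T)}\le C\|\nabla_\Gamma m\|_{L^2(\Gamma)},\qquad \|g_2\|_{L^1(\T)}\le C\Tl^{1/2}\|\nabla_\Gamma m\|_{L^2(\Gamma)} .
\]
The function $m-\langle m\rangle$ is the convolution of $\nabla m$ with the gradient of the Green function of $\T$, which is integrable. We conclude by Young's inequality.
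\end{proof}

The following estimate is the main tool of the paper.

\begin{proposition}\label{prop:key}
Let $\Sigma$ be a field of symmetric matrices on $\T\times[-D,\infty)$, which is smooth, and bounded with all its derivatives, on each side of $\{y=0\}$. Let $\alpha\in C_c^\infty(\T\times(0,\infty))$. Set
\[
\ell_h(z)=\int_{\Omega_h}\big(\Sigma:E(z)+\alpha z_n\big),
\]
and assume that $\ell_{\bar h}=0$ on $\mathcal V_{\bar h}$. Then there is $C$ and, for every small $\rho>0$, there is $C_\rho$, such that for all $h$ and all $z\in\mathcal V_h$
\[
|\ell_h(z)|^2\le\big(C\rho\,\Tl+C_\rho\B+C_\rho\Tl^{1+1/d}\big)\|E(z)\|^2_{L^2(\Omega_h)} .
\]
The constants depend only on $\min\bar h$, on the support of $\alpha$, and on bounds for $\bar h,\Sigma,\alpha$ and their derivatives.
\end{proposition}

\begin{proof}
We normalize $\|E(z)\|_{L^2(\Omega_h)}=1$.

\emph{Step 1. Reduction to $\alpha=0$.} Let $R>\max\bar h$ be such that $\alpha=0$ for $y\ge R$. Let $\chi_0(y)$ be a cut-off function equal to $1$ for $y\le R$, and put $\tilde\alpha=\chi_0(y)\int_y^{\bar h(x)}\alpha\,ds$. Integrating by parts in $y$,
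\[
\int_{\Omega_h}\alpha z_n=\int_{\Omega_h}\Big(\int_y^{h(x)}\alpha\,ds\Big)E(z)_{nn}.
\]
In $\Omega_h$ we have $|\int_y^h\alpha\,ds-\tilde\alpha|\le C\chi_0\min\{|f|,1\}$. Thus, replacing $(\Sigma,\alpha)$ by $(\Sigma+\tilde\alpha\, e_n\otimes e_n,0)$ does not change $\ell_{\bar h}$, and changes $\ell_h(z)$ by at most $C\B^{1/2}$.

\emph{Step 2. A stress function.} For a field $A$ of symmetric $d\times d$ matrices, define
\[
\mathcal LA=\begin{pmatrix}\partial_y^2A&-\partial_y\dv_xA\\-(\partial_y\dv_xA)^\top&\dv_x\dv_xA\end{pmatrix}.
\]
This field is symmetric and divergence free. Let $\Sigma'$ be the horizontal $d\times d$ block of $\Sigma$, extended by zero for $y<-D$, and set
\[
A(x,y)=\int_y^{\bar h(x)}(s-y)\Sigma'(x,s)\,ds .
\]
Then $A\in W^{2,\infty}_{\rm loc}$ is smooth for $y>0$, it vanishes on $\Gamma_{\bar h}$ together with its gradient, and $\partial_y^2A=\Sigma'$.

The fields $\Sigma1_{\Omega_{\bar h}}$ and $(\mathcal LA)1_{\Omega_{\bar h}}=\mathcal L(A1_{\Omega_{\bar h}})$ are divergence free in $\{y>-D\}$ and have the same horizontal block. Hence the mixed entries of their difference do not depend on $y$. They vanish for large $y$, so they are zero. The same argument then applies to the $(n,n)$ entry. Therefore $\mathcal LA=\Sigma$ in $\Omega_{\bar h}$.

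We multiply $A$ by a compactly supported function of $y$ equal to $1$ on $[-D,\max\bar h+1]$, keeping the same name. Then $|\Sigma-\mathcal LA|\le C\min\{(y-\bar h)^+,1\}$ for $y>-D$, and so $\|\Sigma-\mathcal LA\|^2_{L^2(\Omega_h)}\le C\B$. Extend $z$ by zero to $\T\times\R$. Its jump set is contained in $\Gamma_h$, and its approximate symmetric gradient is $E(z)1_{\Omega_h}$, which we still denote by $E(z)$. For compactly supported $B\in W^{2,\infty}$, set $\ell(B)=\int\mathcal LB:E(z)$. It remains to estimate $\ell(A)$.

\emph{Step 3. A local estimate.} Let $\kappa=1/(16(1+\|\nabla\bar h\|_\infty))$. Let $Q$ be a vertical cylinder of radius $\kappa r$ and height $r\le1$. We claim that, if $B\in W^{2,\infty}$ vanishes outside $Q$, then
\begin{equation}\label{local}
|\ell(B)|^2\le C\|\nabla^2B\|_\infty^2\,\|E(z)\|^2_{L^2(Q)}\min\big\{r\,\hd(\Gamma_h\cap Q),\ \hd(\Gamma_h\cap Q)^{1+1/d}\big\}.
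\end{equation}
Indeed, let $\omega$ and $z^*$ be given by Theorem \ref{thm:CCS}. Since $\mathcal LB$ is divergence free in the whole space and vanishes outside $Q$, we have $\int_Q\mathcal LB:E(z^*)=0$. Hence $\ell(B)=\int_\omega\mathcal LB:(E(z)-E(z^*))$. The claim follows from the Cauchy--Schwarz inequality and from $|\omega|\le|Q|^{1/n}|\omega|^{d/n}$.

\emph{Step 4. The part far from $\Gamma_{\bar h}$.} Fix $\chi\in C_c^\infty(-1,1)$ equal to $1$ on $[-\frac12,\frac12]$. For $r\le\rho\le\frac12\min\{1,\min\bar h\}$, put $A_r=A\,\chi((y-\bar h)/r)$. Since $A$ vanishes to second order on $\Gamma_{\bar h}$, we have $|\nabla^jA_r|\le Cr^{2-j}$ for $0\le j\le3$. Thus, for $j\le2$ and $s,s'\in\R$,
\begin{equation}\label{shift}
|\nabla^jA_r(x,y-s)-\nabla^jA_r(x,y-s')|\le Cr^{2-j}\min\Big\{1,\frac{|s-s'|}r\Big\}\big(1_{\{|y-\bar h-s|<r\}}+1_{\{|y-\bar h-s'|<r\}}\big).
\end{equation}
Cover the support of $A-A_\rho$ by finitely many cylinders contained in $\{|y-\bar h|>\rho/4\}$. By \eqref{tilt}, the area of $\Gamma_h$ in this region is at most $C\Tl+C|\{|f|>\rho/4\}|$. A partition of unity and \eqref{local} give
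\begin{equation}\label{far}
|\ell(A-A_\rho)|^2\le C_\rho\big(\Tl^{1+1/d}+\B\big).
\end{equation}

\emph{Step 5. Translating the boundary layer.} Let $\vartheta_r$ be a standard mollifier on $\T$ with support of radius $\kappa r$. Define
\[
\widehat A_r(x,y)=\int_\T\vartheta_r(x-x')\,A_r\big(x,y-f(x')\big)\,dx'.
\]
No derivative falls on $f$ when we differentiate this expression. By \eqref{shift} and Jensen's inequality,
\begin{equation}\label{top}
|\ell(A_\rho-\widehat A_\rho)|^2\le C\|\nabla^2(A_\rho-\widehat A_\rho)\|^2_{L^2}\le C\rho\int_\T\min\{1,f^2/\rho^2\}\,dx\le C_\rho\B .
\end{equation}
Moreover, $\nabla^2\widehat A_r$ is bounded and is supported in $\{|y-h|\le r(1+\|\nabla f\|_\infty)\}$. Hence $\ell(\widehat A_r)\to0$ as $r\to0$. We claim that
\begin{equation}\label{dyadic}
|\ell(\widehat A_r-\widehat A_{r/2})|^2\le Cr\,\Tl .
\end{equation}
Summing the square roots of \eqref{dyadic} over $r=2^{-j}\rho$ gives $|\ell(\widehat A_\rho)|^2\le C\rho\Tl$. Together with \eqref{far} and \eqref{top}, this proves the proposition.

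\emph{Step 6. Proof of \eqref{dyadic}.} By Jensen's inequality and \eqref{tilt}, for $|a|\le r$,
\begin{equation}\label{diffq}
\int_\T\min\Big\{1,\frac{|f(x+a)-f(x)|^2}{r^2}\Big\}dx\le C\int_\T\Theta(|\nabla f|)\,dx\le C\Tl .
\end{equation}
Write $\widehat A_r-\widehat A_{r/2}=B+\int_\T B_{x'}\,dx'$, where
\begin{align*}
B(x,y)&=\iint\vartheta_r(x-x')\vartheta_{r/2}(x-x'')\big[A_{r/2}(x,y-f(x'))-A_{r/2}(x,y-f(x''))\big]dx'dx'',\\
B_{x'}(x,y)&=\vartheta_r(x-x')\,(A_r-A_{r/2})\big(x,y-f(x')\big).
\end{align*}
We apply \eqref{shift}, square, and integrate first in $y$ and then in $x$. By \eqref{diffq}, $\|\nabla^2B\|^2_{L^2}\le Cr\Tl$, and so $|\ell(B)|^2\le Cr\Tl$.

Next, $|\nabla^2B_{x'}|\le Cr^{-d}$. On the support of $B_{x'}$ we have $r/4\le|y-\bar h(x)-f(x')|\le r$ and $|\bar h(x)-\bar h(x')|\le r/16$. Hence this support is contained in the two cylinders
\[
Q^\pm_{x'}=\big\{|x-x'|<\kappa r,\ r/8<\pm(y-h(x'))<9r/8\big\}.
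\]
If $(x,h(x))\in Q^\pm_{x'}$, then $|f(x)-f(x')|>r/16$. By \eqref{tilt},
\[
\hd(\Gamma_h\cap Q_{x'}^\pm)\le C\int_{|x-x'|<\kappa r}\Big(\min\Big\{1,\frac{|f(x)-f(x')|^2}{r^2}\Big\}+\Theta(|\nabla f(x)|)\Big)dx .
\]
Using \eqref{diffq} and Fubini's theorem, we obtain
\[
r^{-d}\int_\T\hd(\Gamma_h\cap Q^\pm_{x'})\,dx'\le C\Tl,\qquad r^{-d}\int_\T\|E(z)\|^2_{L^2(Q^\pm_{x'})}\,dx'\le C .
\]
We apply \eqref{local} in each cylinder, and then the Cauchy--Schwarz inequality in $x'$. This gives $\int_\T|\ell(B_{x'})|\,dx'\le C(r\Tl)^{1/2}$, and \eqref{dyadic} follows.
\end{proof}

We can now expand the elastic energy and its first variation. Let $\bar h$ be smooth and positive on $[0,T]\times\T$, and set $\bar w=w_{\bar h}$ and $\beta=\partial_t\bar h$. Fix $\eta\in C_c^\infty(0,\infty)$, with $\eta\ge0$ and $\eta=1$ on $[\frac12\min\bar h,2\max\bar h]$. Put $\zeta=\beta(t,x)\eta(y)$.

\begin{proposition}\label{prop:elastic}
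For all $t\in[0,T]$, all small $\rho$, and all $h$ with $\Tl\le1$,
\begin{align}
\Big|\W(h)-\W(\bar h)-\int_\T\bar wf\,dx\Big|&\le C\rho\Tl+C_\rho\B+C_\rho\Tl^{1+1/d},\label{E1}\\
\Big|\int_\T\big(w_h\,\zeta(t,x,h)-\bar w\beta-\partial_t\bar w\,f\big)\,dx\Big|&\le C(\Tl+\B).\label{E2}
\end{align}
\end{proposition}

\begin{proof}
\emph{Step 1.} Extend $\bar v=v_{\bar h(t)}$ above the graph, smoothly in $(t,X)$ and with bounded support. Let $\bar e=E(\bar v)-E_0$, $\bar\sigma=\mathbb C\bar e$ and $z=v_h-\bar v\in\mathcal V_h$. Set $\mathcal P=\int_{\Omega_h}W(E(z))$. Testing the equation of $v_h$ with $z$, we find
\[
2\mathcal P=-\int_{\Omega_h}\bar\sigma:E(z),\qquad \W(h)=\int_{\Omega_h}W(\bar e)-\mathcal P .
\]
By Proposition \ref{prop:key} with $\Sigma=\bar\sigma$, the right-hand side of \eqref{E1} bounds $\mathcal P$. Since $W(\bar e)$ is bounded and Lipschitz for $y>0$, we have $\int_{\Omega_h}W(\bar e)=\W(\bar h)+\int\bar wf\,dx+O(\B)$. This proves \eqref{E1}, and shows that $\mathcal P\le C(\Tl+\B)$.

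\emph{Step 2.} Insert $W(e)=W(\bar e)+\bar\sigma:E(z)+W(E(z))$ in the middle term of \eqref{eshelby}. We use \eqref{lie} for $z$, and the equation of $v_h$ tested with $\zeta\partial_yz+z_n\nabla\zeta$. The terms that are quadratic in $z$ are $O(\mathcal P)$ by \eqref{Rz}. Thus
\[
\int_\T w_h\zeta\,dx=\int_{\Omega_h}\Big(\partial_y(\zeta W(\bar e))+\partial_y(\zeta\bar\sigma):E(z)-\bar\sigma:R_\zeta z\Big)+O(\mathcal P).
\]
Testing the equation of $v_h$ with $\partial_t\bar v$ gives $\int_{\Omega_h}(\partial_tW(\bar e)+\partial_t\bar\sigma:E(z))=0$. Adding the two identities,
\begin{equation}\label{split}
\int_\T w_h\zeta\,dx=\int_{\Omega_h}\big(\partial_y(\zeta W(\bar e))+\partial_tW(\bar e)\big)+\ell_h(z)+O(\mathcal P),
\end{equation}
where
\[
\ell_h(z)=\int_{\Omega_h}\Big(\big(\partial_t\bar\sigma+\partial_y(\zeta\bar\sigma)\big):E(z)-\bar\sigma:R_\zeta z\Big).
\]
This functional has the form considered in Proposition \ref{prop:key}. To check that $\ell_{\bar h}=0$, let $z'$ be smooth, independent of $t$, and zero on $\{y=-D\}$. Differentiating $\int_{\Omega_{\bar h(t)}}\bar\sigma:E(z')=0$ in time, we get
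\[
0=\int_{\Omega_{\bar h}}\Big(\partial_t\bar\sigma:E(z')+\partial_y\big(\zeta\bar\sigma:E(z')\big)\Big)=\ell_{\bar h}(z'),
\]
where we used \eqref{lie} and the equation of $\bar v$. Therefore $|\ell_h(z)|\le C(\Tl+\B)$.

Finally, consider the first integral on the right-hand side of \eqref{split}. For $h=\bar h$ it equals $\int\bar w\beta\,dx$, because $\int_{\Omega_{\bar h}}\bar\sigma:E(\partial_t\bar v)=0$. Its integrand is bounded and Lipschitz for $y>0$, and equals $\partial_t\bar w$ on $\Gamma_{\bar h}$. So the integral is $\int(\bar w\beta+\partial_t\bar w\,f)\,dx+O(\B)$. This proves \eqref{E2}.
\end{proof}

\section{Existence and structure of weak solutions}

\begin{proof}[Proof of Theorem \ref{thm:exist}]
\emph{Step 1. The scheme.} Choose a sequence $(\varphi_j)_j$, with $\varphi_1=1$, which is $C^1$-dense among the time independent elements of $\mathcal X$. Choose a sequence $(\zeta_j)_j$ of time independent elements of $\mathcal Z$ as follows. For every integer $R$, it contains a $C^2$-dense subset of the functions supported in $\{1/R\le y\le R\}$, and a nonnegative function equal to $1$ on that set. Let
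\[
\mathcal X_k=\operatorname{span}\{\varphi_1,\dots,\varphi_k,\lambda_k^0\},\qquad \mathcal Z_k=\operatorname{span}\{\zeta_1,\dots,\zeta_k\},
\]
both with the scalar product of $L^2(e^{-y}dX)$. Fix $0<\delta_k\le1/k$ with $\delta_k\|\lambda_k^0\|^2\le1/k$.

The unknowns are a positive $h\in C^1(\T)$ and a linear functional $\mathfrak n$ on $\mathcal X_k$. Given these, let $\hat\lambda\in\mathcal X_k$ be the maximizer of the uniformly concave function
\begin{equation}\label{concave}
\hat\lambda\mapsto\mathfrak n(\hat\lambda)+\int_{\Gamma_h}\gamma(\hat\lambda)-\frac{\delta_k}2\|\hat\lambda\|^2 .
\end{equation}
Put $\lambda(x)=\hat\lambda(x,h(x))$. Then $G=P\nabla\hat\lambda$ and $\mathfrak n(\varphi)=\int_\Gamma u\varphi+\delta_k(\hat\lambda,\varphi)$. Next, let $Z\in\mathcal Z_k$ solve
\begin{equation}\label{gal1}
\delta_k(Z,\zeta)+\mathsf F[\zeta]=0\quad\text{for all }\zeta\in\mathcal Z_k,\qquad\text{where }V=Z\nu_n .
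\end{equation}
Here the elastic term is defined by the right-hand side of \eqref{eshelby}. This is a linear system for $Z$, with a positive definite matrix. We consider the ordinary differential equation
\begin{equation}\label{gal2}
\partial_th=Z(\cdot,h),\qquad \partial_t\mathfrak n(\varphi)=\int_\Gamma\big((uV\nu-G)\cdot\nabla\varphi-V\varphi\big),
\end{equation}
with the initial datum for which $h=h_k^0$ and $\hat\lambda=\lambda^0_k$.

The right-hand side is locally Lipschitz in $(h,\mathfrak n)$. For the surface terms this follows from $\gamma\in C^{1,1}$. For the elastic term, pull $v_h$ back to a fixed domain by the map $(x,y)\mapsto(x,yh(x))$ for $y>0$. The resulting coercive problem has coefficients that depend smoothly on $h\in C^1$. Hence there is a local solution. The graph is transported by the flow of $Ze_n$, so $h$ is smooth in $x$.

\emph{Step 2. The energy identity.} The maximum in \eqref{concave} equals $\int_\Gamma\psi(u)+\frac{\delta_k}2\|\hat\lambda\|^2$. Its time derivative can be computed with $\hat\lambda$ frozen, and it is
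\[
\int_\Gamma\big(uV\nu\cdot\nabla\hat\lambda-|G|^2-V\lambda\big)+\int_\Gamma\big(\gamma\dv_\Gamma(Ze_n)-uZ\partial_y\hat\lambda\big).
\]
We have $Z\partial_y\hat\lambda=ZG_n+V\nu\cdot\nabla\hat\lambda$ and $\frac d{dt}\W=\int_\Gamma w_hV$. Therefore, by \eqref{gal1},
\begin{equation}\label{galE}
\frac d{dt}\Big(\F+\frac{\delta_k}2\|\hat\lambda\|^2\Big)=\mathsf F[Z]-\Q=-\Q-\delta_k\|Z\|^2 .
\end{equation}
Thus $\hat\lambda$ is bounded, and $Z$ is square integrable in time with values in the finite dimensional space $\mathcal Z_k$. Its elements vanish near $y=0$. So, at any finite time, $h$ converges in $C^1$ to a positive function, and $\mathfrak n$ converges. The solution is therefore global. We call it $(h_k,\lambda_k)$.

\emph{Step 3. The residuals.} Property (iii) of Definition \ref{def:approx} follows from \eqref{galE}. For fixed $j$, by \eqref{gal1}, \eqref{gal2} and \eqref{galE},
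\[
\mathsf M_k[\varphi_j](\tau)=-\delta_k\big[(\hat\lambda,\varphi_j)\big]_0^\tau\to0\ \text{ uniformly},\qquad \mathsf F_k[\zeta_j]=-\delta_k(Z,\zeta_j)\to0\ \text{ in }L^2(0,\infty).
\]
Taking $j=1$ shows that the volume is bounded. Hence the functionals $\mathsf M_k$ are equibounded with respect to the norm of $C^1([0,T];C^1)$. Moreover,
\[
\mathsf M_k[a\varphi_j](\tau)=a(\tau)\mathsf M_k[\varphi_j](\tau)-\int_0^\tau a'\,\mathsf M_k[\varphi_j]\,dt
\]
for every smooth $a(t)$. Property (i) follows by density.

We now use Lemma \ref{lem:apriori}, first with a nonnegative $\zeta_j$ equal to $1$ on $\{1/R\le y\le R\}$. For all $\zeta$ supported in that set, it gives $|\mathsf F_k[\zeta](t)|\le N_k(t)\|\zeta(t)\|_{C^2}$, with $N_k$ bounded in $L^2(0,T)$. Property (ii) follows by approximating $\zeta$, uniformly in time, by step functions with values among the $\zeta_j$.

\emph{Step 4. Compactness.} Consider any approximating sequence. By (i), (iii) and \eqref{psi}, $h_k(t)$ is bounded in $BV(\T)$, uniformly on bounded time intervals. If $b>0$, the functions $t\mapsto\int h_k\varphi(x)\,dx$ are uniformly H\"older continuous, since $\partial_th_k\,dx=V_k\,d\hd$. If $\eps=b=0$, they are such up to a uniformly vanishing error, by (i). The Arzel\`a--Ascoli theorem gives a subsequence of $h_k$ that converges in $L^1(\T)$, locally uniformly in time.

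By (i) and the same argument, the adatom measures converge along a further subsequence. The bounds on energy and dissipation give $\Lambda$. Lemma \ref{lem:apriori} and (ii) give $\mathfrak f$.
\end{proof}

The next proof is a blow-up argument in the spirit of Allard's rectifiability theorem \cite{All}.

\begin{proof}[Proof of Theorem \ref{thm:osc}]
\emph{Step 1. Reduction to a fixed time.} Up to a subsequence, for a.e.\ $t$ we have $\mathsf F_k[\zeta_j](t)\to0$ for all $j$. Let
\[
\epsilon_k(t)=\int_{\{h(t)>0,\,u(t)<s_0\}}\min\{1,|\nabla h_k-\nabla h|+|u_k-u|\}\,dx .
\]
It suffices to show that, for such $t$, $\epsilon_k(t)\to0$ along every subsequence on which $\Q_k(t)$ is bounded. Indeed, then $(\epsilon_k-\delta\Q_k)^+\to0$ a.e.\ for every $\delta>0$, and dominated convergence gives $\limsup_k\int_0^T\epsilon_k\,dt\le C\delta$. We fix such a time and such a subsequence, and we extract further subsequences when needed.

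\emph{Step 2. The density does not oscillate in space.} The curves $\Gamma_k$ have bounded length. The functions $u_k$ are bounded in $L^2(\Gamma_k)$, and uniformly $\frac12$-H\"older continuous with respect to arclength. Parametrize the curves with constant speed on $[0,1]$. Then the curves and the densities converge uniformly.

Let $\mathfrak v$ be the limit of the images of $\mathcal H^1\llcorner\Gamma_k$ under the map $X\mapsto(X,\nu_k,u_k)$. The first coordinate of the limit curve is monotone. Hence, outside countably many vertical lines, the variable $u$ is $\mathfrak v$-a.e.\ a function of $x$.

Let $\pi_X$ be the density of $\mathfrak v$ with respect to $\mathcal H^1\llcorner\partial^*\Omega_h$. It is a finite measure in the variables $(\nu,u)$. Let $\nu^*$ be the outer normal to $\partial^*\Omega_h$. For a.e.\ $x\in\{h>0\}$, at the point $X=(x,h(x))$ we have $\nu^*=(-\nabla h,1)/\sqrt{1+|\nabla h|^2}$ (see \cite{AFP}). Moreover, $\pi_X$ is concentrated on one value $u^*$ of $u$, and
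\begin{equation}\label{bary}
\int\nu\,d\pi_X=\nu^*,\qquad u^*\pi_X(1)=u(t,x).
\end{equation}
Here $\pi_X(1)$ is the total mass, and $\pi_X(1)\ge1$ by the first identity. So $g(u^*)>0$ whenever $u(t,x)<s_0$.

\emph{Step 3. Blow-up.} Let $\mathfrak s$ be the $X$-marginal of $g(u)(e_n-\nu_n\nu)\mathfrak v$. By Lemma \ref{lem:apriori} and $\mathsf F_k[\zeta_j]\to0$, the divergence of $\mathfrak s$ is a Radon measure in $\{y>0\}$. At $\mathcal H^1$-a.e.\ point $X$ of $\partial^*\Omega_h$, the mass of $\dv\mathfrak s$ in the ball of radius $r$ is $O(r)$. Hence the blow-up of $\mathfrak s$ at $X$ is divergence free. This blow-up is a constant vector times $\mathcal H^1\llcorner(\nu^*)^\perp$, so that vector is orthogonal to $\nu^*$:
\[
g(u^*)\int(\nu_n^*-\nu_n\,\nu\cdot\nu^*)\,d\pi_X=0 .
\]
By \eqref{bary}, we also have $\int(\nu_n-\nu_n^*\,\nu\cdot\nu^*)\,d\pi_X=0$. If $u(t,x)<s_0$, we divide by $g(u^*)$ and add, obtaining
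\[
\int(\nu_n+\nu_n^*)(1-\nu\cdot\nu^*)\,d\pi_X=0 .
\]
Since $\nu_n\ge0$ and $\nu_n^*>0$, this and \eqref{bary} show that $\pi_X$ is the unit Dirac mass at $(\nu^*,u(t,x))$.

Finally, $dx=\nu_n\,d\mathcal H^1$ on $\Gamma_k$, and the $X$-marginal of $\nu_n\mathfrak v$ in $\{y>0\}$ is $\nu^*_n\mathcal H^1\llcorner\partial^*\Omega_h$. So the Young measure of $(\nu_k,u_k)$ with respect to $dx$ is $\nu_n\pi_X/\nu_n^*$ on $\{h>0\}$. It is a Dirac mass on the set under consideration, and therefore $\epsilon_k(t)\to0$.
\end{proof}

\section{Stability and weak--strong uniqueness}

We prove Theorems \ref{thm:stab} and \ref{thm:limit} together. \emph{Case I} is the situation of Theorem \ref{thm:stab}, and there we set $\bar b=b$ and $b_*=0$. \emph{Case II} is the situation of Theorem \ref{thm:limit}, with $b\le1$, and there we set $\bar u=0$, $\bar\gamma=1$, $\bar b=0$ and $b_*=b$. In Case II all constants are independent of $\eps$ and $b$.

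Let $\beta,\eta,\zeta$ be as in Proposition \ref{prop:elastic}, and put
\[
q=\nabla\bar\lambda,\qquad \xi=\bar\gamma\bar\nu,\qquad a=\bar J(\bar G-\bar u\bar V\bar\nu)'.
\]
The balance of mass for the classical solution reads $\partial_t(\bar h+\bar u\bar J)=\dv a$. In both cases $\min\bar\gamma>0$, and
\begin{equation}\label{ref}
\begin{gathered}
\bar b\bar V+\bar\gamma\bar H+\bar w=\bar\lambda,\qquad \dv a=\beta+\bar J\partial_t\bar u-\bar u\,\bar\nu\cdot\nabla\beta,\\
\dv\xi=\bar\gamma\bar H-\bar u\,\bar\nu\cdot q,\qquad \partial_t\xi=-\bar u\,\partial_t\bar\lambda\,\bar\nu-\bar\gamma\bar\nu_n\bar P\nabla\beta .
\end{gathered}
\end{equation}
We drop the index $k$, and $o(1)$ denotes quantities that vanish as $k\to\infty$, uniformly on $[0,T]$. We set
\[
f=h-\bar h,\qquad m=\lambda-\bar\lambda,\qquad K=\nabla_\Gamma m=G-Pq,\qquad Y=V-\beta\nu_n,\qquad \Q_*=\int_\Gamma(bY^2+|K|^2).
\]
Note that $Y\,d\hd=\partial_tf\,dx$.

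\begin{proof}[Proof of Theorems \ref{thm:stab} and \ref{thm:limit}]
We may assume that $\D(0)\le1$, so that $\F(0)\le C$. By Definition \ref{def:approx} and Lemma \ref{lem:apriori}, the function $N(t)=\int_\T|\lambda|\eta(h)\,dx$ satisfies
\begin{equation}\label{Nbound}
\int_0^TN\,dt\le C+o(1).
\end{equation}
Until the last step we only consider times at which $\D\le\delta_0$, where $\delta_0\le1$ is a small constant. At such times $\hd(\Gamma)\le C$.

\emph{Step 1. The relative energy.} Define
\begin{align*}
\mathcal R&=\F-\int_\Gamma(\bar\lambda u+\xi\cdot\nu)-\W(\bar h)-\int_\T\bar wf\,dx\\
&=\int_\Gamma\big(\psi(u)-\bar\lambda u-\bar\gamma\big)+\frac12\int_\Gamma\bar\gamma|\nu-\bar\nu|^2+\Big(\W(h)-\W(\bar h)-\int_\T\bar wf\,dx\Big).
\end{align*}
In Case I, the first integrand in the last line is the Taylor remainder of $\psi$ at $\bar u$, and it is comparable to $(u-\bar u)^2$. In Case II it lies between $cu^2/\eps-C\eps$ and $C(u^2/\eps+\eps)$, and it is zero if $\eps=0$. We use \eqref{E1}, choosing first $\rho$ and then $\delta_0$ small. This gives
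\begin{equation}\label{coer}
c(\Tl+\U)-C\B-Cb_*\le\mathcal R\le C(\D+b_*).
\end{equation}

\emph{Step 2. The evolution of $\mathcal R$.} We have
\begin{gather*}
\Big[\int_\Gamma\bar\lambda u\Big]_0^\tau=\mathsf M[\bar\lambda](\tau)+\int_0^\tau\!\!\int_\Gamma\big(u\partial_t\bar\lambda-V\bar\lambda+(uV\nu-G)\cdot q\big)\,dt,\\
\frac d{dt}\int_\Gamma\xi\cdot\nu=\int_\Gamma(\partial_t\xi\cdot\nu+V\dv\xi),\qquad
\frac d{dt}\Big(\W(\bar h)+\int_\T\bar wf\,dx\Big)=\int_\Gamma\bar wV+\int_\T\partial_t\bar w\,f\,dx .
\end{gather*}
We combine these identities with the energy inequality, and we add $\int_0^\tau\mathsf F[\zeta]\,dt=o(1)$. The elastic term of $\mathsf F[\zeta]$ is expanded by \eqref{E2}. In the other terms of $\mathsf F[\zeta]$ we replace $\zeta$ by $\beta$. This only affects the part $\Gamma^1$ of $\Gamma$ lying over
\[
S_1=\{x: h(x)\notin[\tfrac12\min\bar h,2\max\bar h]\}.
\]
Using \eqref{ref}, we arrive at
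\begin{equation}\label{evol}
\mathcal R(\tau)-\mathcal R(0)\le\int_0^\tau\Big(\int_\Gamma I+C\int_{\Gamma^1}\big(|\gamma|+u|G|+b|V|+|\lambda|\nu_n\big)+C\D\Big)dt+o(1),
\end{equation}
where
\begin{align*}
I={}&-bV^2+\bar b\bar VV-|G|^2+G\cdot q-Vq\cdot(u\nu-\bar u\bar\nu)-u\partial_t\bar\lambda-\partial_t\xi\cdot\nu\\
&-\gamma\nu_n\,\nu\cdot\nabla\beta-uG_n\beta+\big(bV-\bar b\bar V-\bar\gamma\bar H-m\big)\beta\nu_n .
\end{align*}

\emph{Step 3. Cancellation of the linear terms.} We have $-|G|^2+G\cdot q=-|K|^2-K\cdot q$ and $G_n=K_n-\nu_n\,\nu\cdot q$. Substituting, and using the formula for $\dv\xi$,
\begin{align*}
I={}&-(bV-\bar b\bar V)Y-Yq\cdot(u\nu-\bar u\bar\nu)-|K|^2-K\cdot(q+u\beta e_n)\\
&-u\partial_t\bar\lambda-\partial_t\xi\cdot\nu-\gamma\nu_n\,\nu\cdot\nabla\beta-m\beta\nu_n-\beta\nu_n\dv\xi .
\end{align*}
Since $\int_\T\dv(\beta\xi')\,dx=\int_\T\dv(ma)\,dx=0$, formula \eqref{grad} gives
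\[
\int_\Gamma\nu_n(\beta\dv\xi+\xi\cdot\nabla\beta)=0,\qquad\int_\Gamma\Big(\nu_nm\dv a+K\cdot\big(\nu_na-(\nu\cdot a)e_n\big)\Big)=0 .
\]
We add these two identities and use the formula for $\dv a$. Since $K$ is tangential, we obtain
\[
\int_\Gamma I=\int_\Gamma\big(I_1-|K|^2+K\cdot\mathbf r+I_2\big),
\]
where
\begin{align*}
I_1&=-(bV-\bar b\bar V)Y-Yq\cdot(u\nu-\bar u\bar\nu),\\
\mathbf r&=\nu_na-(\nu\cdot a)e_n-P(q+u\beta e_n),\\
I_2&=-u\partial_t\bar\lambda-\partial_t\xi\cdot\nu-\nu_n(\gamma\nu-\bar\gamma\bar\nu)\cdot\nabla\beta+\nu_nm\big(\bar J\partial_t\bar u-\bar u\,\bar\nu\cdot\nabla\beta\big).
\end{align*}
The vector $\mathbf r$ is tangential. For $(\nu,u)=(\bar\nu,\bar u)$ its horizontal part vanishes, by the definition of $a$, and so $\mathbf r=0$. Hence
\begin{equation}\label{rbound}
|\mathbf r|\le C\big(|\nu-\bar\nu|+|u-\bar u|\big).
\end{equation}
Moreover, $\bar\nu\cdot\nu=1-\frac12|\nu-\bar\nu|^2$ and $\bar P\nu=\nu-\bar\nu+\frac12|\nu-\bar\nu|^2\bar\nu$. Inserting the formula for $\partial_t\xi$, we get
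\begin{equation}\label{I2}
I_2=-(u-\bar u)\partial_t\bar\lambda+\nu_n\bar Jm\,\partial_t\bar u-\nu_n\big[(\gamma-\bar\gamma)\nu+\bar um\bar\nu\big]\cdot\nabla\beta+O(|\nu-\bar\nu|^2).
\end{equation}

\emph{Step 4. Estimate of the remainders.} In Case I we have $bV-\bar b\bar V=bY+b\beta(\nu_n-\bar\nu_n)$, and so
\[
I_1\le-\tfrac34bY^2+C\big(|\nu-\bar\nu|^2+(u-\bar u)^2\big).
\]
Fix a compact interval $\mathcal I\subset(0,\infty)$ that contains the range of $\bar u$ in its interior, and let $S_2=\{x:u(x)\notin\mathcal I\}$. Outside $S_2$ we have $\lambda=\psi'(u)$, and Taylor's formula gives
\[
|m|\le C|u-\bar u|,\qquad |m\,\partial_t\bar u-(u-\bar u)\partial_t\bar\lambda|+|\gamma-\bar\gamma+\bar um|\le C(u-\bar u)^2 .
\]
Also $|\nu_n\bar J-1|\le C|\nu-\bar\nu|$. On $S_2$ we have $1+u+|\gamma|\le C(u-\bar u)^2$. Thus $|S_2|\le C\U$ and, by \eqref{I2},
\[
|I_2|\le C\big(|\nu-\bar\nu|^2+(u-\bar u)^2+\nu_n|m|1_{S_2}\big).
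\]

In Case II we set $S_2=\emptyset$. Since $\eps\le b$, by \eqref{I2} and \eqref{psi},
\[
I_1\le-\tfrac34bY^2+C(b+u^2/\eps),\qquad |I_2|\le C\big(|\nu-\bar\nu|^2+b+u^2/\eps\big).
\]
If $\eps=b=0$, then $I_1=0$ and the terms $u^2/\eps$ are absent.

In both cases $|S_1|\le C\B$, and $\hd(\Gamma^1)\le C\D$ by \eqref{tilt}. By \eqref{psi} and Young's inequality, for every $\delta'>0$ the integral over $\Gamma^1$ in \eqref{evol} is at most $\delta'\Q_*+C_{\delta'}\D+\int_{S_1}|m|\,dx$.

It remains to estimate $\int_S|m|\,dx$, where $S=S_1\cup S_2$ satisfies $|S|\le C\D$. If $\delta_0$ is small, then $|S_1|\le\frac12$. Since $\int_{\T\setminus S_1}|m|\,dx\le N+C$, Lemma \ref{lem:poinc}(ii) gives $|\langle m\rangle|\le C(1+N+\Q_*^{1/2})$. Using the same lemma again,
\[
\int_S|m|\,dx\le C\Q_*^{1/2}\D^{1/2}+C(1+N)\D .
\]
Collecting these estimates and \eqref{rbound}, we conclude that
\begin{equation}\label{Rineq}
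\mathcal R(\tau)+\frac12\int_0^\tau\Q_*\,dt\le\mathcal R(0)+C\int_0^\tau(1+N)\D\,dt+Cb_*+o(1).
\end{equation}

\emph{Step 5. The low frequencies.} To compensate for the term $-C\B$ in \eqref{coer}, we add a weak norm to $\mathcal R$. This is a standard device for nonconvex energies; see for instance \cite{HHL}. By Lemma \ref{lem:poinc}(i) and \eqref{coer}, there are finitely many $\phi_j$ and constants $c,C_1>0$ such that
\[
\mathcal R+C_1\sum_j\Big(\int_\T f\phi_j\,dx\Big)^2\ge c\D-Cb_* .
\]
In Case I, let $c_j=\int_\T f\phi_j\,dx$, so that $c_j'=\int_\Gamma Y\phi_j$. In Case II, let
\[
c_j=\int_\T f\phi_j\,dx+\int_\Gamma u\phi_j-\mathsf M[\phi_j].
\]
Since $\beta=\dv a$ in this case, we have
\[
c_j'=\int_\Gamma\big(uV\nu-K+\mathbf r+u\beta Pe_n\big)\cdot\nabla\phi_j ,
\]
and $\|u\|^2_{L^2(\Gamma)}=\eps\U\le b\,\U\le b$. In both cases, therefore,
\[
\Big(c_j-\int_\T f\phi_j\,dx\Big)^2\le Cb_*+o(1),\qquad c_j^2\le C(\D+b_*)+o(1),\qquad|c_j'|\le C\big(\Q_*^{1/2}+\D^{1/2}\big).
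\]
Here we used $\|f\|_{L^1}^2\le C\B$, which holds for $\B\le1$. It follows that $\mathcal G=\mathcal R+2C_1\sum_jc_j^2$ satisfies
\[
c\D-Cb_*-o(1)\le\mathcal G\le C(\D+b_*)+o(1),\qquad
\frac d{dt}(\mathcal G-\mathcal R)\le\frac14\Q_*+C(\D+b_*)+o(1).
\]
Combining this with \eqref{Rineq}, we obtain
\begin{equation}\label{gron}
\D(\tau)+\int_0^\tau\Q_*\,dt\le C\big(\D(0)+b_*\big)+C\int_0^\tau(1+N)\D\,dt+o(1),
\end{equation}
as long as $\D\le\delta_0$ on $[0,\tau]$.

\emph{Step 6. Conclusion.} By \eqref{Nbound} and Gronwall's lemma, the left-hand side of \eqref{gron} is at most $C(\D_0+b_*)+o(1)$. If $\delta$ is small and $k$ is large, this is less than $\delta_0/2$. Since $\D$ is continuous in time, the bound $\D\le\delta_0$ persists on all of $[0,T]$. Both estimates now follow from
\[
\int_\Gamma\big(b|V-\bar V|^2+|G-\bar G|^2\big)\le C(\Q_*+\Tl).
\]
Finally, let $\D_0=b_*=0$. Then $h_k\to\bar h$ in $W^{1,1}(\T)$, uniformly on $[0,T]$, and
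\[
\int_0^T\!\!\int_{\Gamma_k}\big(|\nu_k-\bar\nu|^2+|\mathbf z_k-\bar{\mathbf z}|^2\big)\,dt\to0 .
\]
Hence $h$, $\mu$ and $\Lambda$ are those of the classical solution on $[0,T)$. By \eqref{weakF}, so is $\mathfrak f$.
\end{proof}

\section{Non-uniqueness above the threshold}

We use a dynamic version of the wriggling construction of \cite{CCD,CF}. The point is that fine oscillations can be created in a very short time with negligible dissipation.

\begin{proof}[Proof of Theorem \ref{thm:sharp}]
\emph{Step 1. A path along which the energy does not increase.} Choose $t_0<T$ with $\max\bar u(t_0)>s_0$. Let $h_0=\bar h(t_0)$ and $\varrho=\bar u(t_0)\bar J(t_0)$. Let $\chi\not\equiv0$ be smooth and supported in $\{\bar u(t_0)>s_0\}$. For $s\in[0,1]$, define
\[
h_k^s=h_0+\frac{s\chi}{2\pi k}\sin(2\pi kx_1),\qquad J^s=\int_0^1\sqrt{1+|\nabla h_0+s\chi\cos(2\pi r)e_1|^2}\,dr,
\]
and set $u^s=\varrho/J^s$ and $\lambda^s=\psi'(u^s)$. By Jensen's inequality, $J^s\ge J^0$, with strict inequality where $s\chi\ne0$. If $\chi$ is small enough, then $u^s>s_0$ on its support. The derivative of $J\mapsto J\psi(\varrho/J)$ is $g(\varrho/J)$, which is negative when $\varrho/J>s_0$. Hence
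\[
\int_\T J^s\psi(u^s)\,dx\le\int_\T J^0\psi(u^0)\,dx ,
\]
and the inequality is strict for $s=1$.

As $k\to\infty$, the area element of $h^s_k$ converges weakly$^*$ to $J^s$, uniformly in $s$. Using a smooth extension of $v_{h_0}$ as a competitor, we get $\W(h_k^s)\le\W(h_0)+o(1)$. Thus there is $c>0$ such that
\[
\F(h_k^s,\lambda^s)\le\bar\F(t_0)+o(1)\ \text{ uniformly in }s,\qquad \F(h^1_k,\lambda^1)\le\bar\F(t_0)-c+o(1).
\]

\emph{Step 2. The approximating sequence.} On $[0,t_0]$ we follow the classical solution. On $[t_0,t_0+1/k]$ we follow $(h^s_k,\lambda^s)$ with $s=k(t-t_0)$. From then on we follow the Galerkin solution of the proof of Theorem \ref{thm:exist}, started from $(h_k^1,\lambda^1)$.

On the middle interval, $V$, $G$, $\lambda$ and the slopes are bounded independently of $k$. By Lemma \ref{lem:apriori}, so is $\mathsf F_k[\zeta]$. Hence this interval contributes $o(1)$ to the dissipation and to $\|\mathsf F_k[\zeta]\|_{L^2}$. It contributes $o(1)$ to $\mathsf M_k[\varphi]$ as well, because $h_k^s\to h_0$ uniformly and $u^sJ^s=\varrho$. We have thus built an approximating sequence with $\D_0=0$, and we pass to a convergent subsequence.

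\emph{Step 3. The limit is not classical.} For every $t>t_0$ we have $\limsup_k\F_k(t)\le\bar\F(t_0)-c$. If $h$ and $\Lambda$ were those of the classical solution on $[0,T)$, then along a subsequence $\D_k(t)\to0$ for a.e.\ $t\in(t_0,T)$. By \eqref{E1} and \eqref{tilt}, we would get $\F_k(t)\to\bar\F(t)$ for such $t$. For $t$ close to $t_0$, this contradicts the continuity of $\bar\F$.
\end{proof}

\end{document}
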